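\documentclass[prb,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{Sharp Weak-Link Threshold for Superfluidity in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Luttinger liquid with dilute random Josephson junctions stays superfluid down to the threshold $K=1/\zeta$ proposed by Pollet, Prokof'ev, and Svistunov. Here $K$ is the Luttinger parameter, the weakest of $N$ junctions scales as $1/N^{1-\zeta}$, and $\zeta$ is below an absolute constant. At junction density $\rho$, the critical point obeys $0\le\zeta-1/K^{(c)}\le C\ln\ln(1/\rho)/\ln(1/\rho)$. As $\rho\to0$, the stiffness becomes a step function of $K$: it is zero below $1/\zeta$ and takes its clean value above. The proof is a renormalization group made of inequalities. It keeps the exact Kane-Fisher exponent, follows each link through its nonperturbative crossover, and sums Coulomb blockade complexes of all sizes. The superfluid bound holds for arbitrary offset charges and requires only one negative moment of the couplings. For a scratched Villain film, which also has bulk vortices, the dilute threshold is $1/\zeta$ up to an error $e^{-c/\zeta}$.
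\end{abstract}

\maketitle

\section{Introduction}

At long wavelengths, a one-dimensional superfluid is a Luttinger liquid. Weak disorder localizes it at the universal value $K=3/2$ of the Luttinger parameter, as Giamarchi and Schulz showed.\cite{GS} A single weak link is harmless for all $K>1$: according to Kane and Fisher,\cite{KF} it heals beyond a certain length. The difficult case is a finite density of links whose healing lengths are broadly distributed.

Altman, Kafri, Polkovnikov, and Refael\cite{Altman} argued, using a real-space renormalization group (RG), that such links produce a transition at a nonuniversal $K$. Pollet, Prokof'ev, and Svistunov\cite{PPS} took into account the dressing of the links by phonons and arrived at the criterion $K^{(c)}=1/\zeta$, where $\zeta$ describes the tail of the bare link distribution. Their theory was developed in Ref.~\onlinecite{Yao} and supported by simulations of a scratched XY model.\cite{Pfeffer} Doggen {\it et al.},\cite{Doggen} however, reported data for hard-core bosons that disagree with it. Lemari\'e, Maccari, and Castellani\cite{Lemarie} then confirmed the criterion, by RG arguments and numerics, for one size-dependent link in a clean system.

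The two halves of the criterion differ in difficulty. The absence of superfluidity at $K<1/\zeta$ is caused by one link. Its presence at $K>1/\zeta$ is a statement about all links together. One has to know that each link heals in a medium containing infinitely many others, and that no complex of links is more dangerous than the weakest single one. In Refs.~\onlinecite{PPS,Yao}, healing is described by a scaling argument and only pairs are estimated. Pairs turn out to be marginal by power counting, so the higher complexes cannot be dismissed in advance. Rigorous theories of the Kosterlitz-Thouless phase cover periodic systems\cite{FS,AHPS} and short-range correlated disorder.\cite{DG,DEG,Pei} They do not address weak links, which in (1+1) dimensions are infinite lines.

In the present work, we prove the superfluid half of the criterion, with the sharp threshold, for dilute independent links and small $\zeta$. This is the regime of large $K^{(c)}$, where the weak-link scenario differs most from that of Giamarchi and Schulz. We construct a sequence of coarse-grained models, each provably no stiffer than the preceding one, which ends in a clean liquid with almost the original stiffness.

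The paper is organized as follows. Section~\ref{sec:model} defines the model and states the results, and Sec.~\ref{sec:comp} collects three comparison inequalities. In Sec.~\ref{sec:single}, we treat the weakest link and obtain the insulating phase. The RG step is constructed in Sec.~\ref{sec:step}, and in Sec.~\ref{sec:cycle} it is used to heal isolated links. The summation over composite links, which completes the proof, is left to Sec.~\ref{sec:complex}. Section~\ref{sec:concl} discusses what remains open.

\section{Dilute weak links in a Luttinger liquid}
\label{sec:model}

Consider the hydrodynamic action $(K/2\pi)\sum(\nabla\Phi)^2$ on an $L\times L$ space-time lattice. The sample connects two reservoirs with phase difference $\Theta$, and the boundaries in imaginary time are free. At each position $x$ of a set $S$, a junction with action $-J_x\sum_y\cos(\Phi_+-\Phi_-)$ is inserted in series. Writing the conserved current as the curl of a height $h$ gives the dual form, which we take as the definition:
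\begin{equation}
Z(\Theta)=\sum_{W\in\mathbb Z}e^{iW\Theta}\int{\cal D}h\;
e^{-\frac b2\sum_e(\nabla_eh)^2}\prod_{x\in S}\prod_{y=1}^{L}I_{h_{x,y}-h_{x,y-1}}(J_x),
\qquad b=\frac{\pi}{K}.
\label{model}
\end{equation}
Here $1\le x\le L$, $0\le y\le L$, the $e$ are nearest-neighbor edges, and $I_n$ is the modified Bessel function. The heights are integers on the columns $x\in S$ and real elsewhere, with $h_{x,0}=0$ and $h_{x,L}=W$. The same expression describes a classical film with parallel scratches.

The superfluid stiffness is $\Lambda_L=-\partial_\Theta^2\ln Z|_{\Theta=0}=\langle W^2\rangle$. Without junctions it equals
\begin{equation}
\Lambda^{(0)}(K)=\frac{\sum_WW^2e^{-\pi W^2/2K}}{\sum_We^{-\pi W^2/2K}},
\end{equation}
which is $K/\pi$ up to terms exponentially small in $K$.

Each $x$ belongs to $S$ independently with probability $\rho$, and the couplings $J_x\in(0,1]$ are independent and identically distributed. An overline denotes the disorder average. Offset charges, which break particle-hole symmetry, replace $\nabla_eh$ by $\nabla_eh-\bar n_x$ on horizontal edges. They are absent unless mentioned.

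A link heals at the clutch scale\cite{PPS} $\lambda_*\sim J^{-K/(K-1)}$. Our main result says that superfluidity survives if a moment of $\lambda_*$ of order slightly above one, weighted by the density, is small.

\begin{theorem}\label{th1}
There are absolute constants $K_0$ and $C$ with the following property. Let $K\ge K_0$ and $0<\eta\le1/K$, and suppose that
\begin{equation}
\rho\,\overline{J^{-a}}\le\eta^{C/\eta},\qquad a=\frac{1+2\eta}{1-1/K-2\eta}.
\label{cond}
\end{equation}
Then, almost surely and for any offset charges,
\begin{equation}
\liminf_{L\to\infty}\Lambda_L\ge\Lambda^{(0)}\!\left(\frac{K}{1+\eta K}\right).
\end{equation}
\end{theorem}

As $\eta\to0$, the exponent $a$ tends to $K/(K-1)$. To see that this value is optimal, take
\begin{equation}
{\rm Prob}(J<t)=t^{1/(1-\zeta)},\qquad 0<t\le1 .
\label{power}
\end{equation}

\begin{theorem}\label{th2}
For the law (\ref{power}), any $\rho>0$, and $2<K<1/\zeta$, almost surely $\Lambda_L\le L^{\zeta-1/K+o(1)}\to0$.
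\end{theorem}

Theorem~\ref{th2} is the single-link mechanism of Refs.~\onlinecite{PPS,Lemarie} in rigorous form, and we include it only to establish sharpness.

By Lemma~\ref{l1} below, $\Lambda_L$ increases with $K$ and never exceeds $\Lambda^{(0)}(K)$. Let $K^{(c)}(\rho)$ be the infimum of the $K$ for which $\liminf\Lambda_L>0$ almost surely.

\begin{corollary}
For the law (\ref{power}) with $\zeta\le1/K_0$, and $\rho<e^{-e}$,
\begin{equation}
0\le\zeta-\frac1{K^{(c)}(\rho)}\le C\,\frac{\ln\ln(1/\rho)}{\ln(1/\rho)} .
\label{main}
\end{equation}
For fixed $K>1/\zeta$, the stiffness tends to $\Lambda^{(0)}(K)$ when $L\to\infty$ and then $\rho\to0$.
\end{corollary}

Indeed, put $1/K=\zeta-6\eta$ with $\eta\le\zeta/7$. Then $a(1-\zeta)\le1-\eta$, so that $\overline{J^{-a}}=[1-a(1-\zeta)]^{-1}\le1/\eta$. Condition (\ref{cond}) therefore holds when $\eta$ is a large enough multiple of $\ln\ln(1/\rho)/\ln(1/\rho)$. If this $\eta$ exceeds $\zeta/7$, the upper bound in (\ref{main}) is trivial. For the last assertion, apply Theorem~\ref{th1} with arbitrarily small $\eta$.

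Making all heights in (\ref{model}) integers gives a scratched Villain model, in which vortices also live in the bulk.

\begin{theorem}\label{th3}
For the scratched Villain model with the law (\ref{power}) and $\zeta$ below an absolute constant, $K^{(c)}(\rho)\ge1/\zeta$ and $\limsup_{\rho\to0}K^{(c)}(\rho)\le1/\zeta+e^{-c/\zeta}$, where $c>0$ is absolute.
\end{theorem}

\section{Comparison of height networks}
\label{sec:comp}

A {\it network} is a finite set of heights, some of them {\it pinned} to integer values, with weight $\exp[-\frac12\sum_eb_e(\nabla_eh)^2]$. We call $b_e\in(0,\infty]$ the rigidity of the edge. More generally, we allow a Gaussian weight $e^{-Q/2}$ on any group of configurations $G\simeq\mathbb R^p\times\mathbb Z^q$. The bottom and top rows, called {\it bars}, have heights $0$ and $W$. A model {\it may be replaced} by another, possibly random, if the expected value of $\langle W^2\rangle$ does not increase. To {\it freeze} a set is to constrain its heights to one common integer.

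For two weights on $G$, write $F\succeq F'$ if the kernel $F(\phi-\psi)F'(\phi+\psi)$ is positive semidefinite when $\phi$ and $\psi$ range over any one coset of $G$ in $\frac12G$. By Schur's product theorem, such relations can be multiplied. The first lemma is Ginibre's inequality,\cite{Ginibre} in the form known for lattice Gaussians.\cite{RSD,AHPS}

\begin{lemma}\label{l1}
If $F\succeq F'$, then $F'$ may be replaced by $F$. In particular, one may increase $Q$, impose homogeneous linear constraints, and pin heights. For a Gaussian weight and a linear function $\ell$,
\begin{equation}
\langle\cos\ell\rangle\ge0,\qquad
\langle W^2\rangle\langle\cos\ell\rangle-\langle W^2\cos\ell\rangle\ge0 .
\label{gin}
\end{equation}
\end{lemma}

\begin{proof}
Write independent samples of $F$ and $F'$ as $h=\phi-\psi$ and $h'=\phi+\psi$. The difference $W(h')^2-W(h)^2=4W(\phi)W(\psi)$ has a nonnegative integral against a positive kernel. For Gaussians with forms $Q\ge Q'$, the kernel is $f(\phi)f(\psi)e^{(Q-Q')(\phi,\psi)}$, which is positive. Constraints are limits of this case. A pin is a limit of factors that are positive definite functions, and every such function is $\succeq1$.

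The first inequality in (\ref{gin}) follows from Poisson summation. The second follows by duplication from $\cos\ell(h)-\cos\ell(h')=2\sin\ell(\phi)\sin\ell(\psi)$.
\end{proof}

For $Q=Q'$ the kernel factorizes on each coset. Hence the marginal $F(n)$ of a Gaussian weight with respect to an integer variable satisfies $F\succeq F$. So does $I_n(J)$, which is proportional to the limit as $p\to\infty$ of the $p$-fold convolution of $(J/2p)^{n^2}$. Since also $I_n\succeq1$, removing a junction increases the stiffness.

Offset charges multiply the weight by some $e^{\ell(h)}$, and the kernel $e^{\ell(\phi)}e^{\ell(\psi)}$ is positive. They therefore increase $\langle W^2\rangle$ (cf.\ Ref.~\onlinecite{MMP}), while $\langle W\rangle=0$ by time reflection. It is thus enough to prove Theorem~\ref{th1} without them.

The next lemma reduces a two-terminal element to a single edge.

\begin{lemma}\label{l2}
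Let $F\ge0$ be an even weight on $\mathbb Z$ with $F\succeq F$, and let $t=F(1)/F(0)$.

(a) If $Y\le t/3$, then $Y^{n^2}\succeq F$.

(b) For each $Y<1$ there is $t_0<1$ such that $Y^{n^2}\succeq F$ whenever $F$ is log-concave and $t\ge t_0$.
\end{lemma}

\begin{proof}
We may assume $t>0$. A $2\times2$ minor of the kernel of $F\succeq F$ gives $F(n+1)F(n-1)\ge t^2F(n)^2$. Summing second differences of $\ln F$, we obtain $F(n+k)F(n-k)\ge t^{2k^2}F(n)^2$. Put $k=\phi-\psi$ and $n=\phi+\psi$. After normalization to unit diagonal, the kernel to be tested is
\[
Y^{k^2}r_{n,k},\qquad r_{n,k}=\frac{F(n)}{\sqrt{F(n+k)F(n-k)}}\le t^{-k^2}.
\]
In case (a) it is diagonally dominant, because $2\sum_{k\ge1}3^{-k^2}<1$. In case (b) we also have $r_{n,k}\ge1$. The Toeplitz matrix $Y^{k^2}$ is bounded below by $\min_\theta\sum_kY^{k^2}e^{ik\theta}>0$. The remainder has norm at most $\sum_kY^{k^2}(t^{-k^2}-1)$, which vanishes as $t\to1$.
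\end{proof}

The last lemma removes a source of phase slips, at the price of a rare larger obstacle. It is related in spirit to the comparison of uniform and diluted models by Dario and Garban,\cite{DG} which rests on Wells' inequality.

\begin{lemma}\label{l3}
Let $A$ be a frozen set inside a region $B$ that contains no other pins. Let ${\cal C}$ be the minimum of $\sum_eb_e(\nabla_eg)^2$ over $g$ equal to $1$ on $A$ and $0$ outside $B$. For any $q\ge\min\{1,Ce^{-1/{\cal C}}\}$, the network may be replaced as follows. With probability $1-q$ (success), the common height of $A$ is unpinned. With probability $q$ (failure), $B$ is frozen together with its outer neighbors.
\end{lemma}

\begin{proof}
Without the pin, and given the heights outside $B$, the height of $A$ is Gaussian. Its variance is $s=1/{\cal C}$, and its mean $\ell$ is a convex combination of the neighboring heights. The pin thus multiplies the weight of the outside heights by
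\[
\vartheta_s(\ell)=\sum_ne^{-2\pi^2sn^2}\cos2\pi n\ell .
\]
Let $\Lambda(s)$ be the resulting stiffness, so that $\Lambda(\infty)$ belongs to the unpinned network. With averages taken in that network,
\[
\Lambda(\infty)-\Lambda(s)=
\frac{\sum_{n\ne0}e^{-2\pi^2sn^2}\left[\langle W^2\rangle\langle\cos2\pi n\ell\rangle-\langle W^2\cos2\pi n\ell\rangle\right]}
{\sum_ne^{-2\pi^2sn^2}\langle\cos2\pi n\ell\rangle}.
\]
By (\ref{gin}), every bracket is nonnegative and the denominator lies in $[1,\vartheta_s(0)]$. For $s\ge1$, therefore,
\[
\Lambda(\infty)-\Lambda(s)\le\vartheta_1(0)\,e^{-2\pi^2(s-1)}\,[\Lambda(\infty)-\Lambda(1)] .
\]
Now $\vartheta_1(\ell)\propto\sum_ke^{-(\ell-k)^2/2}$ is a Gaussian weight with an auxiliary integer $k$. Constraining $B$ and its neighbors to equal $k$ shows that $\Lambda(1)$ is at least the stiffness of the failed network. For $s<1$ we have $q=1$, and Lemma~\ref{l1} suffices.
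\end{proof}

\section{The weakest link}
\label{sec:single}

We prove Theorem~\ref{th2}. Remove all junctions except the weakest one in the middle half of the sample. Almost surely its coupling obeys $J\le L^{-(1-\zeta)+o(1)}$. Integrating out the real heights gives a quadratic form in the increments $k_y$ along the junction. It is diagonal in the orthonormal modes $e_p(y)\propto\cos[\omega_p(y-\frac12)]$, $\omega_p=\pi p/L$. For $1\le p<L$ the eigenvalues are
\[
\frac{b\sinh\mu_p}{\hat\omega_p^2}\left[\tanh\mu_pd_1+\tanh\mu_pd_2\right],
\qquad \hat\omega_p=2\sin\frac{\omega_p}2=2\sinh\frac{\mu_p}2 ,
\]
where $d_1,d_2\ge L/5$ are the distances to the ends.

Fix $\Delta<1/K<1/2$. For $p\ge p_0(\Delta,K)$, the eigenvalues exceed $c_p=2\Delta L/p$. We lower them to $c_p$, and to zero for $p<p_0$, which increases the stiffness. Fourier transformation then gives
\[
Z(\Theta)\propto E\exp\Big[J\sum_y\cos(\Theta+\xi_y)\Big],\qquad
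\xi_y=\sum_{p\ge p_0}\sqrt{c_p}\,e_p(y)\,g_p ,
\]
with independent standard Gaussians $g_p$. Let ${\cal M}=\sum_y\cos\xi_y$. Differentiating twice in $\Theta$, and using the convexity of $\ln Ee^{s{\cal M}}$ and $E{\cal M}\ge0$, we get
\begin{equation}
\Lambda_L\le\frac{E[J{\cal M}e^{J{\cal M}}]}{Ee^{J{\cal M}}}\le\ln Ee^{2J{\cal M}} .
\label{ins}
\end{equation}

We estimate the right side by a martingale decomposition, as is done for the boundary sine-Gordon model in Ref.~\onlinecite{LRV}. Sums of $\cos(p\alpha)/p$ over intervals of $p$ are uniformly bounded below. Hence the modes $p\ge P$ contribute a variance $V_P(y)\ge2\Delta\ln(L/P)-C$ to $\xi_y$. In particular, $E{\cal M}\le CL^{1-\Delta}$, where $C$ may depend on $\Delta$ and $K$.

Consider the conditional expectation of ${\cal M}$ given the modes $p<2P$. As a function of the $g_p$ with $P\le p<2P$, its squared Lipschitz constant is at most
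\[
c_P\sum_ye^{-V_{2P}(y)}\le CL^{2-2\Delta}P^{2\Delta-1}.
\]
This is summable over $P=p_0,2p_0,4p_0,\dots$. Gaussian concentration, applied to each block of modes in turn, bounds (\ref{ins}) by $CJL^{1-\Delta}+C(JL^{1-\Delta})^2$. Letting $\Delta\uparrow1/K$ proves the theorem.

\section{One-sided RG step}
\label{sec:step}

In this section and the next, $c$ and $C$ are absolute constants that may change from line to line. They do not depend on four further absolute constants, fixed in this order: a small $\beta$, a large $m_0$, a large $N$, and a small $b_*$. We always have $b\le b_*$, and we write $\Delta=b/\pi\le1/10$. Distances are in the maximum norm.

\subsection{States}

A {\it state} is a random network on a rectangle of the square lattice. Its heights are real and its edges have a common rigidity $b$, with three exceptions.
\begin{itemize}
\item A {\it wall} is a pinned column. Each of its vertical edges has weight $Y^{(\nabla h)^2}$, with its own $Y\in[0,1/3]$.
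\item A {\it scar} is an unpinned column whose vertical edges have rigidity $\beta$.
\item A {\it defect} is a frozen plaquette.
\end{itemize}

The positions of walls and scars are determined by the disorder. All other randomness comes from independent coins tossed in applications of Lemma~\ref{l3}. Each coin has a location, which is carried along when the lattice is rescaled or contracted. From now on, $E$ and probabilities refer to the coins. We maintain two properties.
\begin{enumerate}
\item[(i)] Changing a coin from success to failure can only add defects and lower the $Y$'s.
\item[(ii)] Each defect indicator and each $Y$ depends only on coins within distance $10$.
\end{enumerate}
By (ii), variables more than $20$ apart are independent. By (i) and the Harris inequality\cite{Harris} (decreasing functions of independent variables are positively correlated), the $Y$'s and the absence of defects are positively correlated.

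A wall has {\it strength} $\sigma$ if $EY\ge\sigma$ on each edge. We denote by $v$ a bound on the defect probability of plaquettes with a side on a scar, and by $u$ a bound for all other plaquettes. By Lemma~\ref{l2}(a), the model (\ref{model}) may be replaced by a state with no scars or defects, in which each junction is a wall with $Y=J_x/10$.

\subsection{Geometry}

A step has an integer ratio $m\ge m_0$, and we require $u\le m^{-3}$. First append between $10m$ and $11m$ clean columns on each side, so that the rectangle can be divided horizontally into closed $m\times m$ {\it cells}. This is allowed because integrating out the new columns only increases the quadratic form. At the end of the step, each bar is thickened by $6m$ to $7m$ rows so that it ends on a grid line.

The walls will come partitioned into {\it groups}. Consecutive walls of a group are at most $30m$ apart, and distinct groups and scars are more than $20m$ apart. The {\it band} of a group or scar consists of the columns of cells within distance $6m$ of its convex hull. A band with $n$ walls has width at most $Cnm$.

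We try to erase defects only on {\it eligible} plaquettes. In a {\it plain step} there are no scars and nothing is eligible. In a {\it scar step}, the plaquettes with a side on a scar are eligible. In a {\it closing step}, all plaquettes are eligible. In every case we exclude those within $2m$ of a wall or a bar.

\subsection{Erasure of defects}

Give each eligible plaquette a new coin with failure probability $m^{-200}$. A {\it cluster} is a set of eligible defects of diameter at most $20$, with no other defect within $2m$.

Freeze a square of bounded size around each cluster. Apply Lemma~\ref{l3} in the concentric square of side $m$, using the coin of the first plaquette of the cluster. These squares are disjoint, and their edges outside the frozen core have rigidity at most $\beta$. A logarithmic test function gives ${\cal C}\le C\beta/\ln m$. We fix $\beta$ so small that $Ce^{-1/{\cal C}}\le m^{-200}$.

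A success leaves a small unpinned square of equal heights. Integrating it out gives a form bounded by $C\beta\sum(\nabla h)^2$, summed over the surrounding ring of edges. We may therefore replace the square by ordinary vertices, at the cost of raising a bounded number of rigidities to $C\beta$. We call this a {\it patch}.

Outside the bands of walls, freeze every cell that has within distance $3m$ one of the following: an ineligible defect, two defects more than $20$ apart, or a failed new coin. A defect meeting any other such cell belongs to a cluster and has been erased. No failed square meets such a cell either. Thus the unfrozen cells outside the bands of walls contain no pins.

\subsection{Interpolation}

In each of these cells, constrain $h$ to be the bilinear interpolation of its corner values. A fine gradient is then $1/m$ times a convex combination of two coarse gradients. By convexity, we may give each coarse edge a weighted average of the rigidities of the parallel fine edges in the two adjacent cells. One fine edge has weight at most $m^{-2}$ in this average, and one fine column at most $m^{-1}$.

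A uniform rigidity $b$ is therefore reproduced exactly. A scar adds at most $\beta/m$, and patches add at most $C\beta/m^2$. Frozen cells become the new defects.

In a scar step, we then contract the band of each scar to one column by constraining its heights to be equal along rows. The vertical rigidities add up to at most $15(b+C\beta/m)\le\beta$, so the column is again a scar. A frozen cell inside the band is recorded as a defect adjacent to it. In a closing step, we instead absorb scars and patches into $b$.

With primes denoting the new state, union bounds and independence give
\begin{align}
\text{plain or scar step:}\quad&b'=b,\qquad u'\le Cm^2u;\label{s1}\\
\text{scar step:}\quad&v'\le Cm^4v^2+Cm^2(u+m^{-200});\label{s2}\\
\text{closing step:}\quad&b'\le b+C/m,\qquad u'\le Cm^4\max(u,v)^2+Cm^{-198}.\label{s3}
\end{align}

\subsection{Kane-Fisher renormalization}

The band of a group of $n$ walls is cut by the grid into {\it boxes} of height $m$. Constrain $h$ to be constant on the top and on the bottom of each box, and linear on its two sides. The band becomes one pinned coarse column, and each box becomes one of its edges.

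If a defect of the old state lies within distance $m$ of a box, freeze the box and put $Y'=0$. Otherwise, integrate out its interior. The weight of a height difference $H$ across the box is
\begin{equation}
F(H)\propto\sum_ke^{-{\cal E}(k)/2}\prod_{i,y}Y_{i,y}^{k_{i,y}^2}.
\label{box}
\end{equation}
Here $k_{i,y}$ is the increment on wall $i$ in row $y$, subject to $\sum_yk_{i,y}=H$ for each $i$. The form ${\cal E}(k)\ge0$ is the minimum of $b\sum(\nabla h)^2$ over the remaining edges. Dropping ${\cal E}$ and the constraints gives
\begin{equation}
F(0)\le\exp\Big(3\sum_{i,y}Y_{i,y}\Big).
\label{F0}
\end{equation}

To bound $F(1)$ from below, place a unit step on every wall in one common row in the middle half of the box. Let $\tau$ be the vertical distance from the midpoint of that row, and $d$ the distance to the nearest wall. Use the trial function
\[
g=\chi(\tau/m)\Big[\frac12+\frac1\pi\arctan\frac\tau d\Big]+[1-\chi(\tau/m)]\,{\bf 1}_{\tau>0},
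\]
where $\chi$ is a smooth cutoff equal to $1$ on $[-\frac1{10},\frac1{10}]$ and to $0$ outside $[-\frac15,\frac15]$. In the outermost $m$ columns on each side, interpolate $g$ to the linear boundary values.

On each side of each wall, the region within $m/10$ of the step contributes at most $\pi^{-1}\ln m+C$ to $\sum(\nabla g)^2$. Elsewhere $|\nabla g|\le C/m$, on an area at most $Cnm^2$. Consequently
\begin{equation}
{\cal E}/2\le n(\Delta\ln m+C).
\label{kink}
\end{equation}
The coefficient $\Delta$ is the exact Kane-Fisher exponent.

For $n=1$, set $Y=0$ outside the middle half, and lower the other $Y$'s, if necessary, until their sum is $1$. For $n\ge2$, keep only a central row $y_0$. By (\ref{F0}), (\ref{kink}), and Lemma~\ref{l2}(a), we may take
\begin{equation}
Y'=c\,m^{-\Delta}\min\Big\{1,\sum_{y\ {\rm middle}}Y_y\Big\}\quad(n=1),\qquad
Y'=\prod_{i=1}^nc\,m^{-\Delta}Y_{i,y_0}\quad(n\ge2),
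\label{Yp}
\end{equation}
with the original $Y$'s on the right. The constant $c$ also absorbs the bounded rigidity contributed by the two adjacent cells.

The probability of having no defect near the box is at least $(1-u)^{Cnm^2}\ge2^{-n}$. For $n=1$, keep every 21st row and use $\min\{1,\sum Y\}\ge1-\prod(1-Y)$ and independence. The Harris inequality then gives the new strengths
\begin{equation}
\sigma'=c\,m^{-\Delta}\min\{1,m\sigma\}\quad(n=1),\qquad
\sigma'=\prod_{i=1}^nc\,m^{-\Delta}\sigma_i\quad(n\ge2).
\label{sig}
\end{equation}
We take $m_0$ large enough that $cm^{-\Delta}\ge m^{-2/3}$. In both cases, then, $\sigma'\ge\prod_i(\sigma_i/m)$.

Every rule above is monotone and involves only old variables within a few cells. Properties (i) and (ii) are therefore preserved.

\section{Flow through the clutch scale}
\label{sec:cycle}

Equation (\ref{sig}) saturates while the link is still far from transparent. This section supplies the crossover, which is the reason we need $K$ to be large.

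\subsection{From a wall to a scar}

Consider a plain step with ratio $N$, and a wall of strength $1/m_0$ that is alone in its group. We show that it can be turned into a scar with $v\le m_0^{-100}$, provided $CN^2u\le m_0^{-100}/3$.

Choose $\beta_1\le\beta$ so small that $Ce^{-1/4\beta_1}\le m_0^{-100}/6$. Put $Y_*=e^{-1/2}/2m_0$, and let $F_p$ be the $p$-fold convolution of $Y_*^{k^2}$. It is log-concave. Also $F_p(1)/F_p(0)\to1$ as $p\to\infty$, because the Fourier transform of $Y_*^{k^2}$ is positive and has a strict maximum at zero. By Lemma~\ref{l2}(b), we can fix $p$ such that $F_p$ may be replaced by an edge of rigidity $\beta_1/2$.

Each edge of the wall has $Y\ge1/2m_0$ with probability at least $1/2m_0$. Fix $N\ge m_0$ so large that a box contains at least $p$ such edges, except with probability $m_0^{-100}/3$. Freeze the exceptional boxes, and those with a defect within distance $N$, and record them as defects. In the other boxes, keep $p$ edges with $Y=1/2m_0$ and set the remaining $Y$'s to zero.

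In (\ref{box}), the form ${\cal E}$ is $b$ times one of finitely many fixed forms. For $b_*$ small enough, ${\cal E}(k)\le\sum_yk_y^2$, and we increase it to this value. The weight of the box is then exactly $F_p$. Including the adjacent cells, and with $b_*\le\beta_1/4$, we obtain a pinned column of rigidity at most $\beta_1$.

Finally, apply Lemma~\ref{l3} with $A=B$ a single vertex, successively to all vertices of this column that are not corners of defects. Here ${\cal C}\le4\beta_1$. Toss a coin at every vertex of the column, whether it is used or not, and freeze the four plaquettes around each failure. The outcome is a scar with $v\le m_0^{-100}$, and (i) and (ii) still hold. We call this modified plain step the {\it crossover step}.

\subsection{Cycles}

Define $m_{i+1}=\lfloor m_i^{3/2}\rfloor$. A {\it cycle} with top ratio $M=m_j\ge N$ consists of the following $2j+2$ steps:
\[
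\underbrace{m_j,\ m_{j-1},\ \dots,\ m_1}_{\rm plain},\qquad
\underbrace{N}_{\rm crossover},\qquad
\underbrace{m_0,\ m_1,\ \dots,\ m_{j-1}}_{\rm scar},\qquad
\underbrace{m_j}_{\rm closing}.
\]
Since $m_{i-1}\le m_i^{3/4}$, its total ratio $R$ obeys $M^2\le R\le M^9$. Growing length ratios are familiar from the Fr\"ohlich-Spencer expansion.\cite{FS} Here the ratios first decrease, to reach the crossover. The number of steps is only $O(\ln\ln M)$, so the constants lost in (\ref{sig}) do not affect the exponent.

At the start of a cycle, divide the walls into {\it chains}, that is, maximal runs with consecutive gaps at most $30R$.

\begin{proposition}
Suppose that a state has no scars and $u\le M^{-130}$, with $M$ large. After a cycle, there are no scars, $u'\le M^{-195}$, and $b'\le b+C/M$. Moreover:
\begin{enumerate}
\item[(a)] a chain of one wall with $\sigma\ge1/M$ has disappeared;
\item[(b)] a chain of one wall with $\sigma<1/M$ has become a wall of strength $\min\{1/M,\,c^{2j+2}R^{1-\Delta}\sigma\}$;
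\item[(c)] a chain of $n\ge2$ walls has become one wall of strength $\prod_i(\sigma_i/R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all steps but the last, let the groups be the maximal runs of walls with gaps at most $20m$. In the last step, let each group consist of all descendants of one chain. A step turns a gap $g$ between different bands into one between $g/m-14$ and $g/m$. Before a step with ratio $m$, different chains are therefore more than $30m-30>20m$ apart. Before the last step, the gaps within a chain are at most $30M$. The groups thus have the required properties.

By (\ref{s1}), each step before the last multiplies $u$ by at most $m^3$. Hence $Cm^2u\le M^{-130}R^3\le M^{-103}$ throughout. Statements (b) and (c) follow by iterating (\ref{sig}).

In case (a), a wall of strength $1/m_i$ acquires strength $m_i^{-2/3}\ge1/m_{i-1}$ in the step with ratio $m_i$. It reaches the crossover step with strength $1/m_0$, and we convert it, and only walls of this kind, into a scar. If $v\le m_i^{-100}$ before the scar step with ratio $m_i$, then (\ref{s2}) gives
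\[
v'\le Cm_i^{-196}+M^{-103}\le m_{i+1}^{-100}.
\]
So $u,v\le M^{-100}$ before the closing step. That step removes the scars, and (\ref{s3}) gives the stated $u'$ and $b'$.
\end{proof}

The bound on $u'$ allows the next cycle to have top ratio $m_j$ or $m_{j+1}$.

\section{Control of Coulomb blockade complexes}
\label{sec:complex}

Rule (c) multiplies the strengths of neighboring links, as cotunneling through a Coulomb-blockaded island does. It remains to show that repeated merging does not keep walls alive. The competition between (b) and (c) resembles the real-space RG of Ref.~\onlinecite{Altman} and the Derrida-Retaux recursion.\cite{DR} We control it by summing over all possible histories. Constants may now depend on $\beta$, $m_0$, and $N$.

\subsection{Schedule}

Take $K_0\ge2\pi/b_*$, large enough that $a\le2$. Let $m_{j_0}$ be the first ratio exceeding $\eta^{-C_1/\eta}$, where $C_1$ is a large constant. Use each of $m_{j_0},m_{j_0+1},\dots$ as the top ratio for $\lceil180/\eta\rceil$ consecutive cycles. Denote the ratios of cycle $t$ by $M_t$ and $R_t$, and put $\lambda_0=1$ and $\lambda_{t+1}=R_t\lambda_t$. Since $j\le C\ln\ln m_j$, a large $C_1$ ensures that
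\begin{equation}
c^{2j+2}\ge M_t^{-\eta},\qquad M_t^{-\eta}\le\tfrac12,\qquad C\sum_tM_t^{-1}\le\eta .
\label{sched}
\end{equation}
In particular, $\Delta\le1/K+\eta$ in all cycles, so $b\le b_*$.

We label each wall by a lower bound $\sigma$ on its strength. Initially $\sigma=J/10$, and in cases (b) and (c) we put
\begin{equation}
\sigma'=\min\{1/M,\;R^{1-1/K-2\eta}\sigma\},\qquad\qquad \sigma'=\prod_i(\sigma_i/R),
\label{labels}
\end{equation}
respectively. The history of a wall is a tree whose leaves are junctions. Its label depends only on the shape of the tree and the couplings of the leaves.

\subsection{Lengths}

Contractions distort distances, so we must relate columns to original sites. Assign every original bond to the horizontal edge, wall, or scar into which it has been merged. In a closing step, give the bonds of a scar to an adjacent edge. The number of assigned bonds is the {\it length}.

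We claim the following at the start of cycle $t$. Edges have length at most $2\lambda_t$. A wall has length at most $\lambda_t/\sigma$, and it extends at most $C\lambda_t$ beyond its outermost leaves.

The proof is by induction. During a cycle, the margins of the bands add at most $C\lambda_{t+1}$ to each side of a chain, which gives the last claim. In units of $\lambda_{t+1}$, a new wall has length at most $\sum_i[1/(R\sigma_i)+C]$. This is below $1/\sigma'$ for both rules in (\ref{labels}).

A disappearing wall starts with length at most $M\lambda_t\le\lambda_{t+1}/M$. It gains at most $C\lambda_{t+1}/M$, since its band is not contracted in the closing step. A new edge consists of $R$ old edges and at most one scar. The maximal edge length, in units of $\lambda_t$, thus grows by at most $C/M_t$ per cycle, and it stays below $2$ by (\ref{sched}). This proves the claim.

Consequently, when two neighboring walls merge in cycle $t$, the last leaf of the first and the first leaf of the second are at most $C\lambda_{t+1}$ sites apart.

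\subsection{Summation over histories}

Call a tree {\it admissible} if its leaves are distinct sites, ordered from left to right, and it obeys this distance bound at every merger. Call it {\it realized} if all its leaves are junctions and every use of rule (b) has $\sigma<1/M$. Every wall has an admissible realized tree. Give a tree of depth $t$ with label $\sigma$ the weight
\[
w_t=\begin{cases}(M_t\sigma)^{-a},&\sigma<1/M_t,\\ R_t^{-2},&\sigma\ge1/M_t.\end{cases}
\]

Under rule (b), we have $w_t\ge1$ and $a(1-1/K-2\eta)=1+2\eta\le2$. Since $M_t$ and $R_t$ are nondecreasing, in both branches
\[
w_{t+1}\le R_t^{-1-2\eta}w_t .
\]
Under rule (c), we use $\sigma^{-a}\le M_t^aR_t^2w_t$ to get
\[
w_{t+1}\le\prod_i(R_t/\sigma_i)^a\le\prod_iR_t^5w_{t,i}.
\]

Let $\nu_t$ be $\lambda_t$ times the disorder average of the total weight of the admissible realized trees of depth $t$ with a given first leaf. Different subtrees occupy disjoint sets of sites and are therefore independent. Each gap between them has at most $C\lambda_{t+1}$ values. This yields the flow inequality
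\begin{equation}
\nu_{t+1}\le R_t^{-2\eta}\nu_t+\sum_{n\ge2}\left(CR_t^6\nu_t\right)^n,
\qquad \nu_0\le100\,\rho\,\overline{J^{-a}} .
\label{flow}
\end{equation}
The first term is the Kane-Fisher flow. The sum contains all composite links, with any number of constituents, unequal couplings, and nested separations.

If $\nu_t\le R_t^{-20}$, then (\ref{sched}) and (\ref{flow}) give $\nu_{t+1}\le R_t^{-\eta}\nu_t$. Condition (\ref{cond}), with a large enough $C$, ensures $\nu_0\le R_0^{-20}$. As long as $M_t=M_0$, the hypothesis is preserved. Afterwards the schedule gives $\lambda_t\ge M_t^{180/\eta}$, and hence $\lambda_t^{-\eta}\le R_t^{-20}$. By induction,
\begin{equation}
\nu_t\le\nu_0\lambda_t^{-\eta}\le R_t^{-20}\qquad\text{for all }t .
\label{decay}
\end{equation}

\subsection{End of the proof of Theorem~\ref{th1}}

Given a large $L$, choose $t$ with $\lambda_tM_t\le L<\lambda_{t+1}M_{t+1}$, and perform $t$ cycles. Then $M_t\le L/\lambda_t\le M_t^{11}$.

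Every weight is at least $R_t^{-2}$. By (\ref{decay}), the disorder probability that some admissible realized tree of depth $t$ starts in $[1,\lambda_tM_t^{11}]$ is at most $M_t^{11}R_t^2\nu_t\le R_t^{-12}$. This is summable in $t$. By the Borel-Cantelli lemma, almost surely no wall remains for all large $L$.

The final network has at most $L/\lambda_t+C$ columns and at least $L/\lambda_t-C$ rows. The probability that it contains a defect is at most $CM_t^{22-130}\to0$. Otherwise it is clean, with $b\le\pi(1/K+\eta)$, and $W$ has weight $\exp[-\frac b2W^2\times({\rm columns}/{\rm rows})]$. No replacement has increased the expected stiffness, so
\[
\Lambda_L\ge[1-o(1)]\,\Lambda^{(0)}\!\left(\frac{K}{1+\eta K}\right).
\]
This proves Theorem~\ref{th1}.

\subsection{Bulk vortices}

The lower bound in Theorem~\ref{th3} follows from Theorem~\ref{th2} and Lemma~\ref{l1}. For the upper bound, first unpin all vertices off the walls, one at a time, exactly as at the end of the crossover step. Now ${\cal C}\le4b$, so we obtain a state with $u\le Ce^{-K/4\pi}$.

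Let $m_i$ be the largest ratio with $u\le m_i^{-130}$. It satisfies $m_i\ge e^{cK}$. Perform closing steps with ratios $m_i,\dots,m_{j_0-1}$ (none if $i\ge j_0$), grouping walls whose gaps are at most $20m$. By (\ref{s3}), these steps lead to $u\le m_{j_0}^{-130}$ and increase $b$ by at most $Ce^{-cK}$ in total.

Give each group, even a single wall, the label $\prod(\sigma/m)$. The length bounds hold as before. With the weight $\sigma^{-a}$, the same counting gives $\nu'\le\sum_{n\ge1}(Cm^3\nu)^n$. The number of these steps is independent of $\rho$, so the resulting $\nu$ tends to zero with $\rho$. The cycles then apply with $1/K$ replaced by $1/K+Ce^{-cK}$.

The film is therefore superfluid at small $\rho$ whenever $1/K+Ce^{-cK}<\zeta$. For small $\zeta$, this holds at $K=1/\zeta+e^{-c/2\zeta}$. Theorem~\ref{th3} follows after renaming $c$.

\section{Conclusion and Outlook}
\label{sec:concl}

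We have shown that dilute independent weak links destroy superfluidity exactly where the mean clutch scale diverges, and that on the superfluid side the stiffness tends to its clean value. For power-law links, this establishes a transition at an arbitrarily large Luttinger parameter, with $K^{(c)}\to1/\zeta$. The junction density it requires is small but independent of the system size. The proof assumes neither hydrodynamics of the disordered medium nor the irrelevance of Coulomb blockade. Composite links are present at every scale, and Eq.~(\ref{flow}) shows that they cannot move the dilute threshold.

Several questions remain open here. We have not computed $K_0$. Reaching the whole range $\zeta<1/2$ would require, in particular, a crossover step that works at $K$ of order one. At finite density, Eq.~(\ref{main}) bounds $K^{(c)}$ but does not assert that it equals $1/\zeta$. It therefore does not conflict with the larger values reported in Ref.~\onlinecite{Doggen}, and it does not establish a Kosterlitz-Thouless singularity. The flow equations of Refs.~\onlinecite{PPS,Yao} suggest that the true shift of the bare critical point is of order $\sqrt\rho$, much smaller than our bound. Finally, with offset charges we have proved only the superfluid half of the criterion, because Lemma~\ref{l1} compares the two models in one direction only.

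\end{document}
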